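\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pd}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Planar Boundary Harnack Principles With Sharp and Uniform Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the best constant in the boundary Harnack principle for a disc with an arbitrary connected closed set removed. We also prove this principle, with a constant independent of the set, for equations of $p$-Laplace type and for homogeneous uniformly elliptic equations in non-divergence form.

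\medskip
{\it Keywords: Boundary Harnack principle; Extremal length; $p$-harmonic functions; Carleson estimate}

MSC 31A05, 30C85, 35J92
\end{abstract}

\section{Introduction}

Let $u$ and $v$ be positive harmonic functions in a domain $D$ which vanish on the same part of $\pd D$. A boundary Harnack principle (BHP) is a bound
\begin{equation}\label{e:bhp}
\frac{u(x)/v(x)}{u(y)/v(y)}\le C
\end{equation}
for points $x,y$ which stay away from the rest of the boundary. It is classical for Lipschitz domains, and holds in NTA domains \cite{JK} and uniform domains \cite{Aik}. For $p$-harmonic functions in the plane it was proved in quasidiscs by Bennewitz and Lewis \cite{BL}, and with variable coefficients by Lundstr\"om and Nystr\"om \cite{LN}. Hara \cite{H1,H2} has recently treated uniform domains in all dimensions, both for abstract classes of supersolutions and for equations of $p$-Laplace type. In each of these results $C$ depends on the geometry of $D$.

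Our starting point is a theorem of Barlow and Karl\i\ \cite[Theorem 1.1]{BK}. They take $D=B(0,1)\setminus K\subset\R^2$, where $K$ is connected, relatively closed and contained in the closed left half-plane. For $u,v$ continuous on $\ol D$ they obtain \eqref{e:bhp}, with an unspecified absolute constant, in the component of $D\cap B(0,\frac1{16})$ which contains $(\frac1{32},0)$. Related uniform estimates for the Laplacian in simply connected domains are known to follow from conformal invariance; see \cite{LSW} and the discussion in \cite{GL}. Lattice versions are in \cite{Ch,CW}.

Our first result removes the half-plane, allows every radius and every component, and gives the best constant. Identify $\R^2$ with $\bC$, and write $B_r=B(0,r)$, $B=B_1$. The following setting is used throughout.

\begin{itemize}
\item[(S)] $K\subset B$ is connected and relatively closed, $0<r<1$, $U$ is a component of $B_r\setminus K$, and $V$ is the component of $B\setminus K$ containing $U$. The functions $u,v$ are positive and continuous on $V$, and tend to $0$ at each point of $B\cap\pd V$.
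\end{itemize}

\begin{theorem}\label{T:sharp}
Assume {\rm (S)}, and let $u,v$ be harmonic in $V$. Then
\begin{equation}\label{e:sharp}
\frac{u(x)/v(x)}{u(y)/v(y)}\le\Theta(r):=\prod_{n=0}^\infty\left(\frac{1+r^{n+1/2}}{1-r^{n+1/2}}\right)^{16}\quad\text{for }x,y\in U.
\end{equation}
For every $r\in(0,1)$, $\Theta(r)$ is the smallest constant which is valid for all $K$.
\end{theorem}

In particular the constant in \cite{BK} can be taken to be $6043>\Theta(\frac1{16})$. We have $\Theta(r)=1+32\sqrt r+O(r)$ as $r\to0$, and $\Theta(r)\sim2^{-8}\exp(4\pi^2/\log(1/r))$ as $r\to1$. The examples in \cite[Section 2]{BK} show that the remaining hypotheses are needed: there is no uniform bound for disconnected $K$, in dimension three or more, or for $x,y$ in different components of $B_r\setminus K$.

In Section \ref{S:nonlin} we show that conformal invariance of the equation is not needed for a uniform constant. Theorem \ref{T:nonlin} gives \eqref{e:bhp} in the setting (S), with $C$ independent of $K$, for the $p$-Laplacian with $1<p<\infty$, for linear uniformly elliptic equations with measurable coefficients, and for homogeneous fully nonlinear equations. The domains need not be uniform, or even John domains. We do not determine the best constant for these equations.

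If a ring domain $A$ is conformally equivalent to $\{r<|z|<1\}$, we write $\Mod A=\log(1/r)$. The extremal distance between its boundary components is then $\Mod A/2\pi$. We refer to \cite{Ahl,GM} for extremal length and for the estimates of Koebe, Gr\"otzsch and Beurling. We extend $u,v$ by zero to $B\setminus V$, and write $\omega(E)$ for the oscillation of $\log(u/v)$ on $E\subset V$.

\section{Sharp BHP for positive harmonic functions}\label{S:sharp}

We first recall a standard fact about crosscuts. Let $G$ be a simply connected domain on the sphere, $J$ a Jordan domain with analytic boundary such that $\pd J\not\subset G$, and $W$ a component of $G\cap J$. Call the components of $G\cap\pd J$ which lie on $\pd W$ the \emph{gates} of $W$. A gate $\gamma$ divides $G$ into two simply connected domains, its \emph{sides}. Write $G_\gamma$ for the side which does not contain $W$. Then $G$ is the disjoint union of $W$, the gates, and the sets $G_\gamma$.

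The first lemma says that, as $K$ is connected, only one gate matters. By the maximum principle it applies to $w=\max(u,v)$, both here and in Section \ref{S:nonlin}.

\begin{lemma}\label{L:gate}
Let $w$ be continuous on $B$, positive on $V$ and zero elsewhere. Assume that no component of any set $\{w>\eps\}$, $\eps>0$, is relatively compact in $B$. Let $R<1$, let $K$ meet both $B_R$ and $\pd B_R$, and let $W$ be a component of $V\cap B_R$. Then there are a component $\tau$ of $V\cap\pd B_R$ and a simply connected component $\Omega\supset W$ of $V\setminus\tau$, lying on one side of $\tau$, such that
\begin{equation}\label{e:tame}
\{w\ge\eps\}\cap(\Omega\cup\tau)\text{ is compact for every }\eps>0.
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis on $w$ implies that $V$ is not relatively compact in $B$. So if $K$ is compact, then $G=V\cup\{|z|\ge1\}\cup\{\infty\}$ is a simply connected domain. Take the gate $\tau$ of $W$ with $\infty\in G_\tau$, and let $\Omega$ be its other side. This side is relatively compact in $B$, and \eqref{e:tame} follows.

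Now suppose that $K$ is not compact, so that $G=V$ is simply connected. Call a side $S$ of a gate $\gamma$ \emph{small} if $\{w>\eps\}\cap S$ is relatively compact in $B$ for every $\eps>0$.

We claim that a side $S$ which is not small contains a path tending to $\pd B$. Choose $\eps$ for which smallness fails. Cover the relatively closed set $F=\{w\ge\eps\}\cap(S\cup\gamma)$ by a family of open discs, locally finite in $B$, each of which meets $F$ and has its closure in $V$. Their intersection graph is locally finite. Infinitely many of the discs meet $\{w>\eps\}\cap S$, and only finitely many meet $\gamma$. Each component of $\{w>\eps\}\cap S$ either accumulates on $F\cap\gamma$ or is not relatively compact in $B$. Hence the graph has an infinite component, and by K\"onig's lemma it contains an infinite simple path. The discs of this path tend to $\pd B$ and eventually lie in $S$, which proves the claim.

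If neither side of $\gamma$ were small, we would obtain a simple path in $V$ which tends to $\pd B$ at both ends and crosses $\gamma$ exactly once. It would separate the endpoints of $\gamma$ in $B$. This is impossible, since they lie in the connected set $K$. So every gate has a small side.

A component of $\{w>\eps\}$ which meets $W$ meets only finitely many gates, and meets $G_\gamma$ only if it meets $\gamma$. If every $G_\gamma$ were small, such a component would be relatively compact in $B$. Thus some $G_\tau$ is not small. The other side $\Omega$ of $\tau$ is then small, which gives \eqref{e:tame}.
\end{proof}

Next we compare normal derivatives. Let $Q$ be a domain whose boundary contains disjoint one-sided free analytic arcs $\sigma$ and $\tau$. We assume either that $Q$ is simply connected, or that $Q$ is a ring domain, $\tau$ is one boundary component, and $\sigma$ is part or all of the other. Let $\mathcal P(Q)$ be the set of positive harmonic functions which, in the half-plane or annulus model of $Q$, are Poisson integrals of bounded data carried by $\tau$. Write $\pd_n$ for the inward normal derivative on $\sigma$.

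\begin{lemma}\label{L:normal}
If the extremal distance between $\sigma$ and $\tau$ in $Q$ is at least $\frac1{2\pi}\log(1/r)$, then
\[
\frac{\pd_nf(a)\,\pd_ng(b)}{\pd_nf(b)\,\pd_ng(a)}\le\Theta(r)\quad\text{for }f,g\in\mathcal P(Q),\ a,b\in\sigma .
\]
\end{lemma}

\begin{proof}
The left side is conformally invariant. We may replace $\sigma$ by a subarc with endpoints $a,b$, since this increases the extremal distance.

If $Q$ is simply connected we may assume that it is the upper half-plane $\bH$, with $\tau=(-\infty,0)$ and $0<a<b$. The normal derivative at $a$ of the Poisson kernel with pole $t<0$ is $\pi^{-1}(a-t)^{-2}$. Therefore
\begin{equation}\label{e:kernel}
1\le\pd_nf(a)/\pd_nf(b)\le(b/a)^2 .
\end{equation}
Let $\lambda$ be the extremal distance between $(a,b)$ and $\tau$, and $q=e^{-\pi\lambda}$. Jacobi's product formula for the elliptic modulus (see \cite[Chapter 4]{Ahl}) states that
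\begin{equation}\label{e:jacobi}
\frac ba=\prod_{n=0}^\infty\left(\frac{1+q^{2n+1}}{1-q^{2n+1}}\right)^8 .
\end{equation}
As $q\le\sqrt r$, we have $(b/a)^2\le\Theta(r)$, as required.

Now let $Q$ be a round annulus with outer circle $\tau$. Cut it along the radial segment opposite the midpoint of $\sigma$, and call the resulting simply connected domain $Q_0$. Cutting does not decrease the extremal distance, so the first case applies to $Q_0$. There is a reflection of $Q_0$ which exchanges $a$ and $b$. Comparing $f_0\in\mathcal P(Q_0)$ with its reflection gives
\begin{equation}\label{e:half}
\Theta(r)^{-1/2}\le\pd_nf_0(a)/\pd_nf_0(b)\le\Theta(r)^{1/2}.
\end{equation}
Any $f\in\mathcal P(Q)$ can be written in $Q_0$ as $f_0+f_1$, where $f_0\in\mathcal P(Q_0)$ and $f_1$ is the Poisson integral of the values of $f$ on the cut. These values agree on the two sides of the cut. So $f_1$ is symmetric, and $\pd_nf_1(a)=\pd_nf_1(b)\ge0$. Hence \eqref{e:half} holds for $f$, and likewise for $g$.
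\end{proof}

\begin{proposition}\label{P:touch}
Let $J$ be a Jordan domain with analytic boundary, with $\ol J\subset B$ and $K\cap\ol J\ne\emptyset$. If $\Mod(B\setminus\ol J)\ge\log(1/r)$, then $\omega(U)\le\log\Theta(r)$ for every component $U$ of $V\cap J$.
\end{proposition}

\begin{proof}
Take $R<1$ with $\ol J\subset B_R$, and also $K\subset B_R$ if $K$ is compact. We define domains $Q\subset\Omega$ and arcs $\sigma,\tau$ as follows.

If $K$ is not compact, take $\Omega\supset U$ and $\tau$ from Lemma \ref{L:gate}. With $G=V$, let $\sigma\subset\pd J$ be the gate of $U$ such that $\tau\subset G_\sigma$. Then $Q=\Omega\cap G_\sigma$ is a side of the crosscut $\sigma$ in $\Omega$, and so is simply connected.

If $K$ is compact, let $\Omega=V\cap B_R$ and $\tau=\pd B_R$. When $K\subset J$, put $\sigma=\pd J$ and $Q=B_R\setminus\ol J$. Otherwise $K$ meets $\pd J$. We then let $G=V\cup\{|z|\ge1\}\cup\{\infty\}$, take the gate $\sigma$ of $U$ with $\infty\in G_\sigma$, and put $Q=G_\sigma\cap B_R$. In both cases $Q$ is a ring domain.

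In all cases $U\subset\Omega\setminus Q$ and $\Omega\cap\pd Q=\sigma$. Every curve from $\sigma$ to $\tau$ crosses the ring $B_R\setminus\ol J$. So Lemma \ref{L:normal} applies, with $r$ replaced by $r_R=\exp(-\Mod(B_R\setminus\ol J))$.

Let $u_1,v_1\in\mathcal P(Q)$ have the same values on $\tau$ as $u,v$, and extend them by zero to $\Omega\setminus Q$. Then $0\le u_1\le u$ and $0\le v_1\le v$. Let $t_-$ and $t_+$ be the infimum and supremum of $\pd_nu_1/\pd_nv_1$ on $\sigma$, so that $t_+/t_-\le\Theta(r_R)$. Consider
\[
h=(u-t_+v)-(u_1-t_+v_1).
\]
This function is continuous in $\Omega$ and harmonic off $\sigma$. Its distributional Laplacian is $(t_+\pd_nv_1-\pd_nu_1)\,ds\ge0$ on $\sigma$. It vanishes on $\tau$, and $|h|\le u+t_+v$. By \eqref{e:tame}, or directly when $K$ is compact, each set $\{|h|\ge\eps\}$ is a compact subset of $\Omega$. The maximum principle gives $h\le0$, and so $u\le t_+v$ on $U$. In the same way $u\ge t_-v$ on $U$. Now let $R\to1$.
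\end{proof}

It remains to treat sets $K$ which miss $\ol B_r$. For these we shall connect $x$ and $y$ to $K$ by a star. The next lemma is a case of Dubinin's dissymmetrization \cite{Dub}; we include the short argument.

\begin{lemma}\label{L:star}
Let $S$ be a union of three segments of length $\rho<1$ issuing from $0$. Then $\Mod(B\setminus S)\ge\log(1/\rho_*)$, where $\rho_*=\rho\,(1+\sqrt{1-\rho^6})^{-2/3}$.
\end{lemma}

\begin{proof}
For the symmetric star, the map $z\mapsto z^3$ shows that the modulus is $\frac13\Mod(B\setminus[0,\rho^3])$. The claim then follows from the bound
\[
\Mod(B\setminus[0,k])\ge\log\big((1+\sqrt{1-k^2})^2/k\big)
\]
for the Gr\"otzsch ring; see \cite[Section II.2]{LV}.

The capacitary potential of the symmetric star has the form $\Phi(|z|,\delta(\arg z))$, where $\delta\in[0,\pi/3]$ is the angular distance to the nearest segment. For general $S$ we construct a continuous function $\tilde\delta$ on the circle, with slopes $\pm1$, which vanishes in the three directions of $S$. Over a gap of angle $\alpha\le2\pi/3$ use a tent of height $\alpha/2$; this omits the values in $(\alpha/2,\pi/3)$. Over each larger gap use a tent of height $\pi/3$. Spend the excess length of the larger gaps on inserting back-and-forth passes over the omitted intervals, subdividing these if necessary. The lengths match because the three angles sum to $2\pi$. Like $\delta$, the function $\tilde\delta$ takes almost every value in $(0,\pi/3)$ six times. So $\Phi(|z|,\tilde\delta(\arg z))$ is a test function for $S$ with the same Dirichlet integral, and $S$ has no larger capacity than the symmetric star.
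\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
We prove \eqref{e:sharp} here; sharpness is shown in Example \ref{E:sharp}. Since $\log\Theta(t)=32\sum_n\operatorname{artanh}(t^{n+1/2})$, we have
\begin{equation}\label{e:theta}
\frac{32\sqrt t}{1-t}\le\log\Theta(t)\le\frac{32\sqrt t}{1-t}\Big(1+\frac t{3(1-t)}\Big).
\end{equation}
If $K$ meets $\ol B_r$, apply Proposition \ref{P:touch} with $J=B_r$. If $K=\emptyset$, the Harnack inequality gives the bound $(\frac{1+r}{1-r})^4\le\Theta(r)$. So assume that $\rho=\dist(0,K)\in(r,1)$. Then $U=B_r$.

Choose $a\in K$ with $|a|=\rho$. Given $x,y\in B_\rho$, take a star $S$ as in Lemma \ref{L:star} which contains $a,x,y$. Let $J\supset S$ be bounded by a level curve of the capacitary potential of $S$. Then $J$ meets $K$, and $x,y$ lie in one component of $V\cap J$. Applying Proposition \ref{P:touch} and letting $J$ shrink to $S$ gives
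\begin{equation}\label{e:star}
\omega(B_\rho)\le\log\Theta(\rho_*).
\end{equation}
Put $L=\log(1/\rho)$ and $s=r/\rho=e^{-\ell}$. The Harnack inequality in $B_\rho$ gives
\begin{equation}\label{e:harn}
\omega(B_r)\le4\log\frac{1+s}{1-s}\le\frac4{\sinh\ell}.
\end{equation}

Suppose first that $\rho\ge\frac1{10}$. As a function of $L$, $\log(\rho/\rho_*)=\frac23\log(1+\sqrt{1-e^{-6L}})$ is concave, vanishes at $0$, and exceeds $0.462>\frac15\log10$ at $L=\log10$. Hence $\rho_*\le\rho e^{-L/5}$. If $\ell\le L/5$ then $\rho_*\le r$, and \eqref{e:star} gives the result. For $\ell\ge L/5$, note that $\sinh(\frac{L+\ell}2)/\sinh\ell$ decreases in $\ell$, and equals $3+4\sinh^2(L/5)<4$ at $\ell=L/5$. So by \eqref{e:harn} and \eqref{e:theta},
\[
\omega(B_r)\le\frac{16}{\sinh((L+\ell)/2)}=\frac{32\sqrt r}{1-r}\le\log\Theta(r).
\]

Finally let $\rho<\frac1{10}$. Then $\rho_*\le0.63\rho$, so \eqref{e:star} and \eqref{e:theta} give $\omega(B_\rho)\le1.1\cdot32\sqrt{0.63\rho}$. Birkhoff's theorem \cite{Bir} states that a positive linear map, whose image has diameter at most $\Delta$ in the projective metric $\operatorname{osc}\log(f/g)$, contracts this metric by the factor $\tanh(\Delta/4)$. Apply it to the Poisson integral from $\pd B_{\rho'}$ to $B_r$, and let $\rho'\uparrow\rho$. The diameter is bounded as in \eqref{e:harn}, so the factor is at most $2s/(1+s^2)\le\frac123^{3/4}\sqrt s<1.14\sqrt s$. Since $1.14\cdot1.1\sqrt{0.63}<1$, we obtain $\omega(B_r)\le32\sqrt r\le\log\Theta(r)$.
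\end{proof}

\begin{example}\label{E:sharp}
{\rm Let $0<t<r$ and $K=\ol B_t\cup[0,1)$. The logarithm maps $V=B\setminus K$ onto a rectangle with sides $2\pi$ and $\log(1/t)$. Map $V$ onto $\bH$ so that the outer circle corresponds to $(-\infty,0)$ and the inner circle to $(a,b)$. By \eqref{e:jacobi}, $(b/a)^2=\Theta(t)$. The set $U=B_r\setminus K$ is connected, and its image has both $a$ and $b$ in its closure. Let $u$ and $v$ be Poisson integrals of continuous bumps in $(-\infty,0)$, concentrated near $0$ and near $-\infty$ respectively. They approach the two extremes in \eqref{e:kernel}. So the left side of \eqref{e:sharp} can be made arbitrarily close to $\Theta(t)$. Letting $t\uparrow r$ shows that $\Theta(r)$ cannot be reduced, even for functions which are continuous on $\ol V$.}
\end{example}

\section{Uniform BHP for nonlinear equations and measurable coefficients}\label{S:nonlin}

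Fix $\Lambda\ge1$ and $1<p<\infty$. We consider two hypotheses on $u$ and $v$.

\begin{itemize}
\item[(A)] Both are weak solutions in $V$ of $\operatorname{div}\cA(x,\nabla h)=0$. Here $\cA(x,\zeta)$ is measurable in $x$, is continuous and strictly monotone in $\zeta$, and for real $t\ne0$ satisfies
\[
\cA(x,\zeta)\cdot\zeta\ge|\zeta|^p,\quad|\cA(x,\zeta)|\le\Lambda|\zeta|^{p-1},\quad\cA(x,t\zeta)=t|t|^{p-2}\cA(x,\zeta).
\]
\item[(P)] The functions $u$, $v$ and $u-tv$, $t>0$, belong in $V$ to the class $\cS$ of viscosity solutions of $\cM^-(D^2h)\le0\le\cM^+(D^2h)$. Here $\cM^\pm$ are the Pucci operators with ellipticity constants $1$ and $\Lambda$.
\end{itemize}

Hypothesis (A) covers the $p$-Laplacian and linear equations in divergence form. Hypothesis (P) covers $W^{2,2}_{\rm loc}$ solutions of a uniformly elliptic equation $\sum a_{ij}(x)\pd_{ij}h=0$ with measurable coefficients. By \cite[Theorem 5.3]{CC} it also covers $F(D^2h)=0$, where $F$ is uniformly elliptic and positively homogeneous of degree one.

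\begin{theorem}\label{T:nonlin}
Assume {\rm (S)}, and either {\rm (A)} or {\rm (P)}. Then \eqref{e:bhp} holds for all $x,y\in U$, with a constant which depends only on $r$, $\Lambda$ and, in case {\rm (A)}, on $p$.
\end{theorem}

We use a conformal map to organize the geometry, but apply the equation only in the original coordinates. Conformal maps were used to study $p$-harmonic functions in \cite{LNP}, and for linear operators the use of hyperbolic geometry to prove a BHP goes back to Ancona \cite{Anc}. The last step follows the crosscut argument of \cite{BL} in case (A), and the iteration of De Silva and Savin \cite{DS} in case (P).

A \emph{solution} means a solution of the equation in case (A), and a member of $\cS$ in case (P). If $h$ is a solution, so is $\alpha h+\beta$ for real $\alpha,\beta$. The Harnack and weak Harnack inequalities, the comparison principle and the other basic facts we use are in \cite{HKM} and \cite{CC}. Constants $c,C$ depend only on $\Lambda$ and $p$.

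Let $f$ map $\bH$ conformally onto a bounded domain $\Omega$. For $\xi\in\R$ and $z\in\bH$ set
\[
H(\xi,s)=\bH\cap B(\xi,s),\qquad d(z)=\dist(f(z),\pd\Omega),
\]
and let $O(z)$ be the component of $\Omega\cap B(f(z),2d(z))$ which contains $f(z)$. Write $\tilde h=h\circ f$. By Koebe's theorems, $d(z)$ is comparable to $|f'(z)|\im z$, and for positive solutions $h$ the function $\tilde h$ satisfies the Harnack inequality along Harnack chains in $\bH$, with uniform constants.

\begin{lemma}\label{L:geom}
There is an absolute constant $c_0>0$ such that for all $\xi\in\R$ and $s>0$ there exists $z\in H(\xi,s/2)$ with $\im z\ge c_0s$ and $O(z)\subset f(H(\xi,s))$.
\end{lemma}

\begin{proof}
Normalize so that $\xi=0$, $s=1$, $f(i)=0$ and $d(i)=1$. Let $y$ be small, and $T=[-\frac14,\frac14]\times[y,2y]$. By the growth theorem $|f|\le Cy^{-2}$ on $T$. Since $f$ is injective,
\[
\int_T\frac{|f'|^2}{1+|f|^2}\le\int_{|\zeta|\le Cy^{-2}}\frac1{1+|\zeta|^2}\le C\log(1/y).
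\]
So there is $z\in T$ for which $w=f(z)$ and $d=d(z)$ satisfy $d\le\eps(1+|w|)$, where $\eps=C(y\log(1/y))^{1/2}$. Choose $a\in\pd\Omega$ with $|a-w|=d$. As $|w|+d\ge1$, we have $d\le5\eps|a|$ when $\eps\le\frac1{10}$. Also $O(z)\subset B(a,3d)$. By Beurling's estimate, Brownian motion started at $0$ hits $O(z)$ before leaving $\Omega$ with probability at most $C\eps^{1/2}$.

Suppose that $f^{-1}(O(z))\not\subset H(0,1)$. Then this set contains a path in $\bH$ from $\{|\zeta|=\frac12\}$ to $\{|\zeta|=1\}$. Brownian motion started at $i$ hits any such path before leaving $\bH$ with probability bounded below by an absolute constant. By conformal invariance this is a contradiction when $y=c_0$ is small enough.
\end{proof}

We record an elementary inequality. Let $w=f(z)$, $d=d(z)$, and let $\varphi\in W^{1,p}_{\rm loc}(B(w,2d))$ be continuous. Suppose that $\varphi=0$ off $\Omega$, and $\varphi\ge m\ge0$ on $B(w,d/2)$. Then
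\begin{equation}\label{e:circles}
\int_{B(w,15d/8)}|\nabla\varphi|^p\ge c\,m^pd^{2-p}.
\end{equation}
Indeed, take $a\in\pd\Omega$ with $|a-w|=d$. Each circle $\pd B(a,t)$ with $\frac58d<t<\frac78d$ meets $B(w,d/2)$. It also meets $\bC\setminus\Omega$, because $\Omega$ is simply connected. So $\int|\nabla\varphi|\,ds\ge m$ on almost every such circle, and H\"older's inequality gives \eqref{e:circles}.

\begin{lemma}[Carleson estimate]\label{L:carleson}
Let $h$ be a solution in $f(H(\xi,2s))$ such that $\tilde h$ vanishes continuously on $(\xi-2s,\xi+2s)$.
\begin{itemize}
\item[(a)] If $h\le M$, where $M\ge0$, then $\tilde h(\xi+is)\le(1-c)M$.
\item[(b)] If $h>0$, then $\tilde h\le C\tilde h(\xi+is)$ on $H(\xi,s)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may take $M=1$. Let $z$ be given by Lemma \ref{L:geom}, and write $w=f(z)$, $d=d(z)$. By the Harnack inequality for $1-h$, it is enough to prove $1-h(w)\ge c$, and we may assume $h(w)>0$. Define $\psi=1-h^+$ on $O(z)$, and $\psi=1$ on the rest of $B(w,2d)$. This is a continuous non-negative supersolution in $B(w,2d)$.

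In case (A), the logarithmic Caccioppoli inequality \cite[Chapter 3]{HKM} bounds the left side of \eqref{e:circles} by $Cd^{2-p}$ for $\varphi=\log\frac{1+\delta}{\psi+\delta}$ and any $\delta>0$. The Harnack inequality for $1-h$ gives $\psi\le C\psi(w)$ on $B(w,d/2)$. Using \eqref{e:circles} and letting $\delta\to0$, we get $\psi(w)\ge c$.

In case (P), take $a\in\pd\Omega$ with $|a-w|=d$, and put $l=d/10$. The frame between the squares of sides $l$ and $3l$ centred at $a$ is the union of four $3l\times l$ rectangles. As $\Omega$ is simply connected, $\bC\setminus\Omega$ contains a continuum $Z$ which lies in one of these rectangles and joins its long sides. Lengthen that rectangle by $l$ at both ends, to obtain a rectangle $T$. Let $\beta$ solve $\cM^-(D^2\beta)=0$ in $T$, with boundary values given by a fixed bump of height $1$ on one short side, and $0$ elsewhere. We have $\psi=1$ on $Z$, and $Z$ separates the two short sides. By comparison, $\psi\ge\beta$ on the $l\times l$ square at the far end of $T$. Since $\beta>0$ in $T$, scaling shows that $\psi\ge c$ on a disc of radius $l/4$. The weak Harnack inequality now gives $\psi(w)\ge c$.

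(b) This is the usual iteration. Take $\xi=0$, $s=1$ and $\tilde h(i)=1$. Harnack chains give $\tilde h(z)\le C(\im z)^{-b}$ on $H(0,\frac32)$, for some $b>0$ depending only on $\Lambda$ and $p$. Suppose that $\tilde h(z_0)=N$ is large, where $z_0\in H(0,1)$. By (a) we can successively choose points with
\[
\tilde h(z_n)\ge(1+c)^nN,\qquad|z_{n+1}-z_n|\le3\im z_n\le C\big((1+c)^nN\big)^{-1/b}.
\]
If $N$ exceeds a suitable constant, these points stay in $H(0,\frac32)$ and converge to a real point. This contradicts the boundary condition.
\end{proof}

The next lemma concerns case (A). Suppose that $f$ is analytic and injective in a neighbourhood of $\bH\cup\R$. Let $h$ be a positive solution in $f(H(0,25))$, with $\tilde h$ vanishing continuously on $(-25,25)$. Extended by zero across the arc $f((-25,25))$, $h$ is a subsolution. So there is a measure $\mu_h$ on this arc such that
\begin{equation}\label{e:riesz}
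\int\varphi\,d\mu_h=-\int_\Omega\cA(x,\nabla h)\cdot\nabla\varphi
\end{equation}
for continuous $W^{1,p}$ functions $\varphi$ with compact support in the union of $f(H(0,25))$ and the arc. Using $f$, we regard $\mu_h$ as a measure on $(-25,25)$.

\begin{lemma}\label{L:riesz}
For $|\xi|\le4$, $0<s\le2$ and $I=[\xi-s,\xi+s]$,
\[
c\le\frac{\mu_h(I)}{d(\xi+is)^{2-p}\,\tilde h(\xi+is)^{p-1}}\le C .
\]
\end{lemma}

\begin{proof}
Normalize so that $\tilde h(\xi+is)=1$, and write $d=d(\xi+is)$.

For the lower bound take $z$ from Lemma \ref{L:geom}, and put $w=f(z)$. Then $d(z)$ is comparable to $d$, and $h\ge c$ on $B(w,d(z)/2)$. Take a standard cutoff in $B(w,2d(z))$, equal to $1$ on $B(w,15d(z)/8)$, and let $\eta$ be its product with the indicator of $O(z)$. Use $\varphi=(h+\delta)^{1-p}\eta^p$ in \eqref{e:riesz}. On the boundary, $\varphi\le\delta^{1-p}$ and $\varphi$ is supported in $f(I)$. So Young's inequality gives
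\[
\int\eta^p|\nabla\log(1+h/\delta)|^p\le Cd^{2-p}+C\delta^{1-p}\mu_h(I).
\]
Apply \eqref{e:circles} to $\log(1+h/\delta)$, set equal to zero off $O(z)$. It shows that the left side is at least $cd^{2-p}\log^p(1+c/\delta)$. Taking $\delta$ to be a small constant gives $\mu_h(I)\ge cd^{2-p}$.

For the upper bound apply Lemma \ref{L:geom} to $H(\xi\pm3s,s)$, obtaining points $z_\pm$. Let $\gamma$ consist of $f([z_-,z_+])$ together with segments from $f(z_\pm)$ to nearest points of $\pd\Omega$. By Koebe's theorem $\gamma$ has length at most $Cd$. Its preimage runs in $H(\xi,4s)$ and joins real points on opposite sides of $I$. Hence the component $\Omega_0$ of $\Omega\setminus\gamma$ adjacent to $f(I)$ lies in $f(H(\xi,4s))$.

Let $\varrho$ be the distance to $\gamma$ in the inner metric of $\Omega$. If $\kappa>0$ is a small absolute constant, then
\[
N=\{\varrho<2\kappa d\}\subset O(z_-)\cup O(z_+)\cup f\big(H(\xi,4s)\cap\{\im z>c_0s/2\}\big).
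\]
So $h\le C$ on $N$, by Lemma \ref{L:carleson}(b). The area of $N$ is at most $Cd^2$. The Caccioppoli inequality, with the cutoff $\min\{1,(2-\varrho/\kappa d)^+\}$, gives $\int_{\{\varrho<\kappa d\}}|\nabla h|^p\le Cd^{2-p}$. Now let $\varphi=1$ on $\Omega_0$, and $\varphi=(1-\varrho/\kappa d)^+$ on the rest of $\Omega$. Both cutoffs are Lipschitz up to the boundary, as the arc is smooth. By \eqref{e:riesz} and H\"older's inequality,
\[
\mu_h(I)\le\frac Cd\int_{\{\varrho<\kappa d\}}|\nabla h|^{p-1}\le Cd^{2-p}.\qedhere
\]
\end{proof}

We now return to an arbitrary conformal map $f$.

\begin{proposition}\label{P:local}
Let $u,v$ be positive and satisfy {\rm (A)} or {\rm (P)} in $f(H(0,30))$. Suppose that $\tilde u,\tilde v$ vanish continuously on $(-30,30)$. Then $\omega(f(H(0,1)))\le C$.
\end{proposition}

\begin{proof}
By symmetry it is enough to prove that $\tilde u\le C\tilde v$ on $H(0,1)$ when $\tilde u(i)=\tilde v(i)=1$.

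\smallskip\noindent\emph{Case} (A). We first reduce to the setting of Lemma \ref{L:riesz}. Let $f_\eps=f(\cdot+i\eps)$, and let $\delta_\eps$ be the maximum of $u+v$ on $f_\eps([-25,25])$. Then $\delta_\eps\to0$ as $\eps\to0$. Let $u_\eps$ be the solution in the Lipschitz domain $f_\eps(H(0,25))$ with boundary values $(u-\delta_\eps)^+$, and define $v_\eps$ similarly. By comparison $u-\delta_\eps\le u_\eps\le u$, and likewise for $v$. So it suffices to treat $f_\eps,u_\eps,v_\eps$. We drop the subscript and renormalize.

Lemma \ref{L:riesz} gives $\mu_u([1,4])\le C\mu_v([2,3])$. By the weak type $(1,1)$ inequality for the centred maximal function with respect to $\mu_v$, there is a point $\xi_+\in[2,3]$ such that
\[
\mu_u([\xi_+-s,\xi_++s])\le C\mu_v([\xi_+-s,\xi_++s])\quad\text{for all }0<s\le1.
\]
Apply Lemma \ref{L:riesz} to both sides. The factors $d^{2-p}$ cancel, and we get $\tilde u(\xi_++is)\le C\tilde v(\xi_++is)$ for $0<s\le1$. There is a point $\xi_-\in[-3,-2]$ with the same property. On the top side of the rectangle $[\xi_-,\xi_+]\times[0,1]$ the Harnack inequality gives $\tilde u\le C\tilde v$, and on the bottom side both functions vanish. The comparison principle gives $\tilde u\le C\tilde v$ in the rectangle.

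\smallskip\noindent\emph{Case} (P). Fix $|\xi|\le1$, and let $Q_t=(\xi-t,\xi+t)\times(0,t)$ for $t\le1$. Let $h$ be a solution with $\tilde h$ vanishing on the bottom of $Q_1$. We claim that there are constants $a,\delta\in(0,\frac18)$ such that, if
\begin{equation}\label{e:step}
\tilde h\ge-1\text{ on }Q_t,\qquad\tilde h\ge1/a\text{ on }Q_t\cap\{\im z\ge\delta t\},
\end{equation}
then $h/a$ satisfies \eqref{e:step} with $t/2$ in place of $t$.

Indeed, the Harnack inequality for $h+1$ gives $\tilde h+1\ge c/a$ on $Q_{t/2}\cap\{\im z\ge\delta t/2\}$, with $c$ independent of $\delta$. Fix $a\le c/2$, so that $\tilde h\ge1$ there. Next let $m(b)$ be the supremum of $\tilde h^-$ on $Q_t\cap\{|\operatorname{Re}z-\xi|<b\}$. As $\tilde h^-$ vanishes above height $\delta t$, Lemma \ref{L:carleson}(a) applied to $-h$ gives $m(b)\le(1-c)m(b+2\delta t)$ whenever $b+2\delta t\le t$. Hence $m(t/2)\le(1-c)^{\lfloor1/(4\delta)\rfloor}\le a$ if $\delta$ is small. This proves the claim.

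By Lemma \ref{L:carleson}(b), $\tilde u\le C_1$ on $Q_1$. By the Harnack inequality, $h=C_2v-u/C_1$ satisfies \eqref{e:step} with $t=1$ for a suitable constant $C_2$. Iterating the claim gives $\tilde h(\xi+is)>0$ for $0<s<1$. Thus $\tilde u\le C_1C_2\tilde v$ on $H(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nonlin}]
Constants may now depend on $r$. Let $R=(1+r)/2$. If $K\cap B_R=\emptyset$, the result follows from the Harnack inequality. If $K\subset B_R$, the Harnack inequality bounds the oscillation of $\log(u/v)$ on $\pd B_{(1+R)/2}$, and comparison gives the same bound on $U$.

Otherwise $K$ meets both $B_R$ and $\pd B_R$, and Lemma \ref{L:gate} gives $\Omega\supset U$ and $\tau$. Since $\Omega$ has accessible boundary points in $B_R$, we can choose a conformal map $f:\bH\to\Omega$ under which $(-\infty,0)$ corresponds to $\tau$. By \eqref{e:tame}, $\tilde u$ and $\tilde v$ vanish continuously on $(0,\infty)$.

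For $z\in\bH$ let $\delta(z)=\dist(z,(-\infty,0])$. The oscillation of $\log(\tilde u/\tilde v)$ on $\bH\cap B(z,\delta(z)/1000)$ is at most $C$. If $\im z\ge\delta(z)/200$ this is the Harnack inequality. If not, the set lies in $H(\xi,\xi/30)$, where $\xi=\operatorname{Re}z>0$, and we use Proposition \ref{P:local} after an affine change of variable in $\bH$.

Join $x,y\in U$ by a path $E$ in $U$. The curves in $\Omega$ from $E$ to $\tau$ cross $B_R\setminus\ol B_r$, so they have extremal length at least $\frac1{2\pi}\log(R/r)$. By conformal invariance and reflection in $\R$, the extremal distance in the plane between $f^{-1}(E)$ and $(-\infty,0]$ is at least half of this. Gr\"otzsch's theorem then bounds the hyperbolic distance between $f^{-1}(x)$ and $f^{-1}(y)$ in $\bC\setminus(-\infty,0]$, in terms of $r$ alone. The geodesic joining these points lies in $\bH$, and by Koebe's theorem $\int|dz|/\delta(z)\le C$ along it. It is therefore covered by a chain of boundedly many of the sets $\bH\cap B(z,\delta(z)/1000)$. Adding the oscillations along this chain proves \eqref{e:bhp}.
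\end{proof}

\end{document}
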